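\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\def\dbar{\bar\partial}
\def\w{\wedge}
\def\C{{\mathbb C}}
\def\A{{\mathcal A}}
\def\Cu{{\mathcal C}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\Hs{{\mathcal H}}
\def\I{{\mathcal I}}
\def\J{{\mathcal J}}
\def\K{{\mathcal K}}
\def\Ok{{\mathcal O}}
\def\1{{\mathbf 1}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\title[Harmonic residue currents]{Harmonic residue currents and the duality principle on complex spaces}
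\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a coherent sheaf on an arbitrary complex space, we identify its sections with the pseudomeromorphic currents that are closed and annihilated by the adjoint differential of a Hermitian resolution. Over every relatively compact open set this gives a global residue current with prescribed annihilator. On a manifold it characterizes the Andersson-Wulcan current and determines its image. We show that the Andersson-Wulcan formula, applied to a free resolution over the space itself, gives the right annihilator precisely when the projective dimension is finite. As applications we prove a conjecture of L\"ark\"ang about Coleff-Herrera products on singular varieties, and we find all Bochner-Martinelli currents that satisfy the duality principle.
\end{abstract}

\maketitle

\section{Introduction}

On a complex manifold, the ideal $(h)$ generated by a holomorphic tuple $h=(h_1,\ldots,h_p)$ with zero set of codimension $p$ can be recovered from a single current, the Coleff-Herrera product
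\begin{equation}\label{ch}
\mu^h=\dbar\frac{1}{h_1}\w\ldots\w\dbar\frac{1}{h_p}
\end{equation}
of \cite{CH}. Indeed, by the duality principle of Dickenstein-Sessa, \cite{DS}, and Passare, \cite{P}, its annihilator $\ann\mu^h$ is $(h)$. Andersson and Wulcan extended this to general coherent sheaves. Let
\begin{equation}\label{plex}
\cdots\stackrel{f_3}{\longrightarrow}E_2\stackrel{f_2}{\longrightarrow}E_1\stackrel{f_1}{\longrightarrow}E_0
\end{equation}
be a complex of Hermitian holomorphic vector bundles, let $\J=f_1\Ok(E_1)$, and let $\F=\Ok(E_0)/\J$. When \eqref{plex} is a finite resolution of $\F$ on a manifold, they constructed a residue current and proved, \cite[Theorem~1.1]{AW1}, that $\J$ consists of the sections that annihilate it and lie generically in the image of $f_1$.

This theorem has been extended in two directions. On manifolds without a global resolution, residue currents have been obtained from twisting cochains, \cite{JL}, \cite{J}, and from superconnections, \cite{Han}, \cite{Wei}. For ideals on a reduced subvariety of a domain in $\C^N$, L\"ark\"ang, \cite{L3}, obtained currents with prescribed annihilator from resolutions in the ambient space. In this paper we treat the global and the singular problem together, nilpotents included, and we determine the image of the current as well as its kernel.

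Let $X$ be any complex space of dimension $n$. The pseudomeromorphic $(n,*)$-currents form a complex of sheaves $\Cu$ on $X$, see Section~\ref{pm}. By a \emph{$\Cu$-resolution} of a coherent sheaf $\F$ we mean a graded Hermitian vector bundle $P$ with a flat superconnection $\nabla=f-\dbar+\cdots$, such that the complex $\Cu(P)$ of $P$-valued currents has cohomology $\F$ in degree $0$ and no other cohomology. The precise definitions are in Sections~\ref{harm} and~\ref{res}. On a manifold, a finite locally free resolution twisted by $K_X^{-1}$ is an example. We call a current $\tau$ of degree $0$ in $\Cu(P)$ \emph{harmonic} if
$$
\nabla\tau=0,\qquad f^*\tau=0,
$$
where $f^*$ is the adjoint of $f$, and we denote the sheaf of such currents by $\K(P)$. Our main result reads as follows.

\begin{thm}\label{main}
Let $\F$ be a coherent sheaf on a complex space $X$.

\smallskip\noindent
(i) There is a $\Cu$-resolution of $\F$ over $X$ if and only if, for each $j$, the function $x\mapsto\dim\Ext^j_{\Ok_x}(\C,\F_x)$ is bounded. There is always one over each relatively compact open set.

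\smallskip\noindent
(ii) For any $\Cu$-resolution $P$, with any metrics, each section $\phi$ of $\F$ is represented by exactly one harmonic current $R^P\phi$. In particular, if $\F=\Ok(E_0)/\J$, then $R^P$ is a global $\Hom(E_0,P)$-valued current, and
$$
0\to\J\to\Ok(E_0)\stackrel{R^P}{\longrightarrow}\K(P)\to0
$$
is exact.
\end{thm}

For a locally free resolution on a manifold, $R^P$ is the Andersson-Wulcan current plus a principal value term that accounts for the generic condition, and exactness at $\Ok(E_0)$ is their theorem (Remark~\ref{smooth}). The uniqueness and the exactness at $\K(P)$ seem to be new even then. For a complete intersection they correspond to known properties of Coleff-Herrera currents, \cite{DS}, \cite{A2}.

\smallskip
One may ask how far the explicit formula of \cite{AW1} remains valid. We call the harmonic representative $\omega$ of $1$ in a $\Cu$-resolution of $\Ok$ a \emph{structure current}. On a manifold one can take $\omega=1$, and on a hypersurface the Poincar\'e residue. For any resolution \eqref{plex} over $X$ itself the formula defines a current $R\w\omega$, see Section~\ref{holo}.

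\begin{thm}\label{sharp}
Let \eqref{plex} be a resolution, finite or not, of $\F=\Ok(E_0)/\J$ on a complex space, and let $\omega$ be a structure current. Then $\ann(R\w\omega)\subset\J$. Equality holds at $x$ if and only if $\F_x$ has finite projective dimension over $\Ok_x$.
\end{thm}

It is pointed out in \cite{L3} that resolutions over $X$ do not work in general. Positive results were known for resolutions that come from the ambient space and meet $X$ properly, \cite{A3}. We also dispense with exactness: a finite generically exact complex satisfies the duality principle for some metric if and only if it has a resolution of $\F$ as a direct summand (Theorem~\ref{summand}).

\smallskip
On a reduced space one can let $R$ act on ordinary test forms, without the factor $\omega$. For a finite resolution we show that the annihilator is then $\J$ if and only if no associated variety of $\F$ lies in the singular locus (Theorem~\ref{ordinary}). It follows that L\"ark\"ang's sufficient condition for the equality $\ann\mu^h=(h)$ on a singular variety is necessary, as conjectured in \cite{L2} (Corollary~\ref{conj}).

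\smallskip
In Section~\ref{bm} we determine when the Bochner-Martinelli current of an arbitrary tuple $h$ has annihilator $(h)$. For an isolated zero this was done by Jonsson and Wulcan, \cite{JW}. We also answer their question whether the annihilator depends on the generators.

\smallskip
All complex spaces are second countable and of finite dimension $n$, but they need not be reduced or pure-dimensional. We put $\codim V=n-\dim V$. Vector bundles have constant finite rank, and the usual sign rule applies to graded objects.

\section{Pseudomeromorphic currents on a complex space}\label{pm}

Let $X$ be locally embedded in $\Omega\subset\C^N$ with ideal sheaf $\I$. Let $\A=\oplus\A^q$ be the sheaf of smooth $(0,*)$-forms in $\Omega$ modulo the ideal generated by $\I$, $\bar\I$, $d\bar\I$, and the forms of degree $>n$, and put $\E=\A^0$. Let $\Cu^q$ be the sheaf of pseudomeromorphic currents in $\Omega$ of bidegree $(N,N-n+q)$ that are annihilated by $\I$, cf.\ \cite{AL}. Pseudomeromorphic currents were introduced in \cite{AW2} and \cite{AS}. They are preserved by $\dbar$ and by multiplication by smooth forms, and we need the following further facts.

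\smallskip\noindent
(a) If $\mu$ is pseudomeromorphic and the holomorphic function $h$ vanishes on its support, then $\bar h\mu=d\bar h\w\mu=0$. A section of $\Cu^q$ with support on a variety of codimension $>q$ vanishes; this is the \emph{dimension principle}. See \cite[Section~2]{AW3}.

\smallskip\noindent
(b) There are restrictions $\1_V\mu$ to constructible sets $V$, and they commute with multiplication by smooth forms. If $Z$ is the zero set of a holomorphic tuple $F$, then $\mu-\1_Z\mu=\lim_{\epsilon\to0}\chi_\epsilon\mu$. Here $\chi_\epsilon=\chi(|F|^2/\epsilon)$, where $\chi$ is smooth, $0$ near $0$, and $1$ near $\infty$. See \cite[Section~2]{AW3}.

\smallskip\noindent
(c) Let $a$ be a form in $\Omega$ that is smooth outside a proper subvariety $Z$, and whose pullback under some modification is a smooth form divided by a holomorphic section of a line bundle. Then $a\w\mu$ has a pseudomeromorphic extension across $Z$, \cite[Theorem~4.8]{AW3}.

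\smallskip\noindent
(d) The pseudomeromorphic $(N,*)$-currents form a resolution of the sheaf of holomorphic $N$-forms in $\Omega$, \cite{AS}, and their stalks are injective $\Ok_{\Omega,x}$-modules, \cite[Theorem~5.1]{AW4}.

\smallskip
By (a), $\Cu=\Cu^0\oplus\cdots\oplus\Cu^n$ is an $\A$-module. A pseudomeromorphic current of top holomorphic degree in $\Omega\times\C^m_w$ that is annihilated by $w$ is, again by (a), the direct image of one in $\Omega\times\{0\}$. Hence $\Cu$, like $\A$, is independent of the embedding. For the same reason the germs in $\Cu_x$ that are annihilated by the maximal ideal are the multiples of the point mass $\delta_x\in\Cu^n_x$.

If $\F$ is coherent, then by (d) the complex $\Hs om(\F,\Cu)$ has the coherent cohomology sheaves $\E xt^{N-n+q}_{\Ok_\Omega}(\F,\Ok_\Omega)$. Moreover, $\Cu_x$ is a dualizing complex of injective $\Ok_x$-modules, \cite[Chapter~V.2]{H}, so the natural mapping
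\begin{equation}\label{bidual}
\F_x\to\Hom(\Hom(\F_x,\Cu_x),\Cu_x)
\end{equation}
is a quasi-isomorphism. We put
$$
S_k(\F)=\{x;\ \depth\F_x\le n-k\}.
$$
This is an analytic set of codimension at least $k$, and its components of codimension $k$ are the associated varieties of $\F$ of that codimension. To see this, apply \cite[Theorem~20.9 and Corollary~20.14]{E} to a resolution over $\Ok_\Omega$.

We say that a smooth form $a$ in $X\setminus Z$ is \emph{tame} along the analytic set $Z$ if $a\w\mu$ extends across $Z$, as a germ in $\Cu$, for each germ $\mu$ in $\Cu$. We then let $a\w\mu$ denote the extension $\lim\chi_\epsilon a\w\mu$. The tame forms make up an algebra, which is closed under $\dbar$ by Leibniz' rule.

\begin{lma}\label{tame}
Let $E_{k+1}\to E_k\to E_{k-1}$ be a holomorphic complex of Hermitian bundles that is pointwise exact outside the analytic set $Z$. Then $\Box=f_{k+1}f_{k+1}^*+f_k^*f_k$ is invertible outside $Z$. The minimal inverse $\sigma_k=\Box^{-1}f_k^*$ of $f_k$ satisfies
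\begin{equation}\label{sigma}
f_{k+1}^*\sigma_k=0,\qquad f_k^*f_k\sigma_k=f_k^*,
\end{equation}
and it is tame along $Z$.
\end{lma}

\begin{proof}
Near a point $y\notin Z$, Gaussian elimination over $\Ok_y$ gives holomorphic frames in which $f_k$ and $f_{k+1}$ are constant. Extend them to $\Omega$ as constants, and extend the metrics smoothly. Then all statements but the last are pointwise linear algebra in $\Omega$.

Near an arbitrary point, take a holomorphic extension of $f_k$ to $\Omega$ and smooth extensions of the metrics. For each $\rho$ such that $F=\Lambda^\rho f_k$ does not vanish identically, define $s_\rho$ where $F\neq0$ by
$$
\tr(s_\rho b)=\frac1{|F|^2}\frac{d}{dt}\Big|_{t=0}\big\langle\Lambda^\rho(f_k+tb),F\big\rangle,\qquad b\in\Hom(E_k,E_{k-1}).
$$
Its entries are sums of smooth functions times $\bar F_I/|F|^2$. Principalizing the ideal generated by the $F_I$, we see that (c) applies to $s_\rho$. By the singular value decomposition, $s_\rho$ is the minimal inverse of $f_k$ at each point where the rank is $\rho$.

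Let $Y_\rho$ be the open subset of $X\setminus Z$ where $\rank f_k=\rho$. The restriction of $s_\rho$ to the space $Y_\rho$ depends neither on the frames nor on the extensions. Using the constant extensions above we find that it equals $\sigma_k$. Thus $\sum_\rho\1_{Y_\rho}(s_\rho\mu)$ extends $\sigma_k\mu$, and by (b) it is annihilated by $\I$.
\end{proof}

\section{Harmonic currents}\label{harm}

Let $P_k$, $k\in\mathbb Z$, be smooth Hermitian vector bundles over $X$ that vanish for all large $k$, and give $P_k$ the degree $-k$. We call $P=\oplus P_k$ a \emph{cohesive complex}, cf.\ \cite{Bl}, if $\A\otimes_\E P$ is equipped with an operator $\nabla$ of degree $1$ such that $\nabla^2=0$ and, in local frames,
$$
\nabla=f-\dbar+a_1+\cdots+a_n.
$$
Here $f$ maps $P_k$ to $P_{k-1}$, and $a_j$ is a matrix of smooth $(0,j)$-forms that maps $P_k$ to $P_{k+j-1}$. We also require that each finite part of $(P,f)$ be locally isomorphic, as a smooth complex, to a holomorphic one. A finite holomorphic complex with $\nabla=f-\dbar$ is the basic example.

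The operator $\nabla$ acts $\Ok$-linearly on $\Cu(P)=\Cu\otimes_\E P$. A current of degree $d$ is a finite sum $\tau=\sum\tau_k$ with $\tau_k$ in $\Cu^{k+d}\otimes P_k$, and
\begin{equation}\label{triang}
(\nabla\tau)_{k-1}=f\tau_k-\dbar\tau_{k-1}+\sum_{j\ge1}a_j\tau_{k-j}.
\end{equation}
Let $Z_k=Z_k(P)$ be the set where $(P,f)$ fails to be pointwise exact at some $P_j$ with $j\ge k$. It is analytic, being the union over $j\ge k$ of the sets where $\rank f_j<\rank P_j-\rank P_{j+1}+\cdots$.

\begin{thm}\label{hodge}
Assume that $\codim Z_k\ge k$ for all $k\ge1$. Then $\Hs^d(\Cu(P))=0$ for $d<0$, and $\K(P)\to\Hs^0(\Cu(P))$ is an isomorphism of $\Ok$-modules.
\end{thm}

As in \cite{AW1}, the proof is a repeated use of the dimension principle. The normalization by an adjoint is similar to the one that defines Bernstein-Gelfand-Gelfand sequences, \cite{CSS}.

\begin{proof}
We work with germs and prove two statements.

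\smallskip\noindent
(1) \emph{If $\tau$ has degree $d\le0$, then $f^*(\tau-\nabla v)=0$ for some $v$ of degree $d-1$.}

Let $k$ be the least index such that $f^*\tau_k\ne0$; then $k\ge0$. By Lemma~\ref{tame} we can form $v=\sigma_{k+1}\tau_k$, extended across $Z_{k+1}$. Put $\tau'=\tau-\nabla v$. By \eqref{triang}, $\tau'_j=\tau_j$ for $j<k$ and $\tau'_k=\tau_k-fv$. By \eqref{sigma}, $f^*\tau_k'$ has support on $Z_{k+1}$. Its coefficients are in $\Cu^{k+d}$ and $k+d<\codim Z_{k+1}$, so it vanishes. We now repeat the argument with $\tau'$. The process stops since $k+d\le n$.

\smallskip\noindent
(2) \emph{If $v$ has degree $d<0$ and $f^*v=f^*\nabla v=0$, then $v=0$.}

Otherwise let $v_k$ be the nonzero component with least index; then $k\ge1$. By \eqref{triang}, $(\nabla v)_{k-1}=fv_k$, so $f^*fv_k=0$. Since also $f^*v_k=0$, we have $\Box v_k=0$. Thus $v_k$ has support on $Z_k$. As $k+d<\codim Z_k$, it vanishes, which is a contradiction.

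\smallskip
By (1) and (2), a closed germ of negative degree is exact. By (1), each class of degree $0$ has a harmonic representative. Suppose finally that $\tau=\nabla v$ is harmonic. By (1) we may change $v$ by an exact germ so that $f^*v=0$. Then (2) gives $v=0$, and so $\tau=0$.
\end{proof}

The next lemma says where a harmonic current can carry mass.

\begin{lma}\label{mass}
If $\tau$ is harmonic and $V$ is an analytic set such that $\codim(V\cap Z_k)>k$ for all $k\ge0$, then $\1_V\tau=0$.
\end{lma}

\begin{proof}
Since $f^*\tau_{k-1}=0$, we have $f^*\dbar\tau_{k-1}=(\dbar f^*)\tau_{k-1}$. Applying $f^*$ to \eqref{triang} we therefore find that $\Box\tau_k$ is a sum of smooth forms times $\tau_j$ with $j<k$. If $\1_V\tau_j=0$ for $j<k$, it follows that $\Box\1_V\tau_k=0$. Then $\1_V\tau_k$ has support on $V\cap Z_k$ and vanishes by the dimension principle.
\end{proof}

\section{Global resolutions of coherent sheaves}\label{res}

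A \emph{$\Cu$-resolution} of $\F$ is a cohesive complex $P$ such that $\Hs^d(\Cu(P))=0$ for $d\neq0$, together with an isomorphism $\F\simeq\Hs^0(\Cu(P))$.

\begin{lma}\label{fiber}
If $P$ is a $\Cu$-resolution of $\F$, then the homology at $P_k$ of the fiber of $(P,f)$ over $x$ is $\Ext^{n-k}_{\Ok_x}(\C,\F_x)$. In particular, $Z_k(P)=S_k(\F)$.
\end{lma}

\begin{proof}
The complex $\Cu(P)_x$ is bounded below and consists of injective modules, so $\Hom(\C,\Cu(P)_x)$ computes $\Ext(\C,\F_x)$. This complex is the fiber of $P$ times $\delta_x$, with differential $f(x)$. The last statement follows since $\depth\F_x$ is the least $j$ such that $\Ext^j(\C,\F_x)\ne0$.
\end{proof}

We shall obtain $P$ by resolving the dual of $\F$. The first step below follows Illusie, \cite{I}, and the second one is Block's argument for compact manifolds, \cite{Bl}. We do not use any Dolbeault lemma for $\A$, or flatness of $\A$ over $\Ok$.

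\begin{prop}\label{exist}
The functions $x\mapsto\dim\Ext^j_{\Ok_x}(\C,\F_x)$ are locally bounded. If each of them is bounded, then $\F$ has a $\Cu$-resolution.
\end{prop}

\begin{proof}
We give $\A$ and $\Cu$ the differential $-\dbar$. Let $K=\Hs om(\F,\Cu)$, and choose a quasi-isomorphism $L\to K$, where $L$ is a complex of flat $\Ok$-modules with $L^j=0$ for $j>n$. Since the cohomology is coherent, $L_x$ has a minimal resolution $T\to L_x$ by free $\Ok_x$-modules of finite rank. For any $m$, a long enough finite part $T'$ of $T$ extends to a neighborhood of $x$, with a morphism $T'\to L$ whose cone is exact in degrees $\ge m$. By \eqref{bidual},
\begin{equation}\label{T}
\F_x\to\Hom(T,\Cu_x)
\end{equation}
is a quasi-isomorphism. As in the proof of Lemma~\ref{fiber} we get
\begin{equation}\label{bass}
\dim\Ext^{n-j}(\C,\F_x)=\rank T^j=\dim H^j(L_x\otimes_{\Ok_x}\C).
\end{equation}
Using $T'$ we see that the right hand side is locally bounded. From now on we assume that it is bounded for each $j$.

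\smallskip
\emph{Step 1.} We construct a complex $G$ of free $\E$-modules of finite rank, with $G^j=0$ for $j>n$, and a quasi-isomorphism $e_0\colon G\to\E\otimes_\Ok L$. Suppose that $G^i$ and $e_0$ have been defined for $i>j$, so that the cone is exact in degrees $>j$. Let $\Hs$ be the cohomology of the cone in degree $j$.

By flatness, the cone of $\E\otimes T'\to\E\otimes L$ is exact in degrees $\ge m$. Take $m<j$. Then $e_0$ lifts locally, up to homotopy, to $\E\otimes T'$. So $\Hs$ is locally the top cohomology of a finite complex of free $\E$-modules of finite rank, and hence it is locally finitely generated. Furthermore,
$$
\dim\Hs_x\otimes_{\E_x}\C\le\rank G^{j+1}+\dim H^j(L_x\otimes\C).
$$
By \eqref{bass} and Nakayama's lemma, there is thus a number $\nu$ such that $\Hs$ is generated by $\nu$ cocycles near each point.

Since $X$ has covering dimension at most $2n$, we can refine the cover by these neighborhoods to a union of $2n+1$ families of disjoint open sets. Multiplying the cocycles by a partition of unity and summing over each family, we get $(2n+1)\nu$ global cocycles that generate $\Hs$. We let them be the images of a basis of $G^j$. This defines both the differential and $e_0$ on $G^j$, and the new cone is exact in degree $j$.

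\smallskip
\emph{Step 2.} Let $B$ be the cone of $e_0$. It is exact and bounded above, and its terms are flat over $\E$, so each complex $\A^j\otimes_\E B$ is exact. The module $\A\otimes_\E B$ contains the differential $\A$-module $M=\A\otimes_\Ok L$, and the quotient is free. Extend the differential of $M$ to an operator $D$ on $\A\otimes B$ that satisfies Leibniz' rule, by letting $D$ agree with the differential $D_0$ of $B$ on the basis of $G$. Then $D^2$ is $\A$-linear, vanishes on $M$, and raises the form degree.

Suppose that $D^2$ raises the form degree by at least $j\ge1$, and let $c$ be the part that raises it by exactly $j$. From $DD^2=D^2D$ we get $D_0c=cD_0$. Thus $c$ is, up to a shift, a morphism from $G$ to the exact complex $\A^j\otimes B$. The global sections of the latter form an exact complex, by a partition of unity, and $G$ is free and bounded above. Hence $c=-(D_0b+bD_0)$ for some $\A$-linear $b$ of degree $1$ that vanishes on $M$ and raises the form degree by $j$. Then $(D+b)^2$ raises it by at least $j+1$. After $n$ such corrections, $D^2=0$.

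Now $(\A\otimes B,D)$ is the cone of a morphism $e\colon\A\otimes G\to M$ of differential $\A$-modules whose part of form degree $0$ is $e_0$. Filtering by the form degree we see that $e$ is a quasi-isomorphism.

\smallskip
\emph{Step 3.} Let $P_k=(G^k)^*$, with the dual differential $\nabla$ and any metrics. Then $\Cu(P)=\Hs om_\A(\A\otimes G,\Cu)$, and the composition $\A\otimes G\to M\to K$ defines a morphism $\F\to\Cu(P)$.

Fix $x$. Since $e$ is a quasi-isomorphism, $T\to L_x\to M_x$ lifts, up to homotopy, to an $\Ok_x$-linear morphism $\psi\colon T\to(\A\otimes G)_x$. Its part of form degree $0$ gives a morphism $\psi_0\colon\E_x\otimes T\to G_x$ such that $e_0\psi_0$ is homotopic to the quasi-isomorphism $\E_x\otimes T\to\E_x\otimes L_x$. So $\psi_0$ is a quasi-isomorphism between free complexes that are bounded above, and hence a homotopy equivalence.

Since $T$ is minimal and $\E_x$ is a local ring, $G_x$ is therefore the direct sum of $\E_x\otimes T$ and a split exact complex. Thus each finite part of $(P,f)$ is holomorphic in suitable frames near $x$, and $P$ is a cohesive complex. Filtering by the degree in $\Cu$ we also find that the induced mapping $\Cu(P)_x\to\Hom(T,\Cu_x)$ is a quasi-isomorphism. Its composition with $\F_x\to\Cu(P)_x$ is homotopic to \eqref{T}. Hence $\F\to\Cu(P)$ is a quasi-isomorphism.
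\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $P$ is a $\Cu$-resolution, then $\dim\Ext^j(\C,\F_x)\le\rank P_{n-j}$ by Lemma~\ref{fiber}. Together with Proposition~\ref{exist} this proves (i). Since $Z_k(P)=S_k(\F)$ has codimension at least $k$, part (ii) follows from Theorem~\ref{hodge}.
\end{proof}

\begin{ex}
Let $X$ be Cohen-Macaulay of pure dimension. Then $\Cu$ is a resolution of the dualizing sheaf $\Hs^0(\Cu)$. By \eqref{bidual}, the dual of a free resolution of this sheaf is a $\Cu$-resolution of $\Ok$, and the structure current is the corresponding tuple of generators, cf.\ the structure forms in \cite{AS} and \cite{AL}. For a hypersurface $\{F=0\}$ in $\C^{n+1}$ we get $\omega=\dbar(1/F)\w dz$.
\end{ex}

\section{Residue currents of holomorphic complexes}\label{holo}

Let \eqref{plex} be any complex over $X$, finite or not, and let $Z$ be an analytic set outside which it is pointwise exact at all $E_k$, $k\ge1$. If the complex is finite or a resolution there is a smallest such set, and we use it unless otherwise stated. For a resolution it is the set where $\F$ is not locally free. As in \cite{AW1} we put $\nabla=f-\dbar$, $\sigma=\sum\sigma_k$, and
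$$
u=\sigma+\sigma(\dbar\sigma)+\sigma(\dbar\sigma)^2+\cdots
$$
in $X\setminus Z$. By Lemma~\ref{tame}, $u$ is tame, so we can define operators on $\Cu(E)$ by
\begin{equation}\label{UR}
U\mu=u\w\mu,\qquad R=I-\nabla U-U\nabla.
\end{equation}
Outside $Z$, $R$ is multiplication by a smooth form $r$, and Leibniz' rule gives
\begin{equation}\label{limit}
R\mu=\1_Z\mu+\lim_{\epsilon\to0}\big(\chi_\epsilon r+\dbar\chi_\epsilon\w u\big)\w\mu.
\end{equation}
If $f_1$ is surjective outside $Z$, then $r=0$, see \cite[Section~2]{AW1}.

Both $U$ and $R$ are $\A$-linear. Hence they act on $\Cu(E\otimes P)$ for any cohesive complex $P$, and \eqref{UR} holds there with the total differential. If $\phi$ is a holomorphic section of $E_0$ and $\mu$ is in $\K(P)$, we write $R\phi\w\mu$ for $R(\phi\otimes\mu)$. Thus
\begin{equation}\label{cohom}
R\phi\w\mu=\phi\otimes\mu-\nabla U(\phi\otimes\mu).
\end{equation}
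The sections $\phi$ for which this current vanishes form the sheaf $\ann(R\w\mu)$.

\begin{lma}\label{Rharm}
If \eqref{plex} is finite, $\mu$ is in $\K(P)$, and $\1_Z\mu=0$, then $R\phi\w\mu$ is in $\K(E\otimes P)$.
\end{lma}

\begin{proof}
The current is closed by \eqref{cohom}. The adjoint mapping on $P$ commutes with $R$ and so annihilates it. It remains to see that the adjoint $f^*$ on $E$ does.

By \eqref{sigma}, $f^*u=0$ and $\sigma^2=0$. In particular, $\sigma$ commutes with $\dbar\sigma$. Outside $Z$ we have $\sigma U=0$, and therefore $\sigma\circ\dbar\circ U=(\dbar\sigma)U=U-\sigma$. By \eqref{sigma} again,
$$
f^*fU=f^*f\sigma(I+\dbar\circ U)=f^*+f^*\dbar\circ U.
$$
Thus $f^*\nabla U=f^*$, and so $f^*R=0$ outside $Z$. It follows that $f^*$ annihilates both terms in the limit in \eqref{limit}.
\end{proof}

From now on $\omega$ is the structure current of a $\Cu$-resolution $P$ of $\Ok$. Since $\Ok(E)$ is a locally free complex that ends at $E_0$,
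\begin{equation}\label{qi}
\Ok(E)\to\Cu(E\otimes P),\qquad\phi\mapsto\phi\otimes\omega,
\end{equation}
is a quasi-isomorphism.

\begin{prop}\label{nec}
For any complex as above, $\ann(R\w\omega)\subset\J$. If equality holds at $x$, then the minimal free resolution $F$ of $\F_x$ is finite and is a direct summand of $\Ok_x(E)$.
\end{prop}

\begin{proof}
If $R\phi\w\omega=0$, then $\phi\otimes\omega$ is exact by \eqref{cohom}, so $\phi$ is in $\J$ by \eqref{qi}.

Let $E'$ be the subcomplex $E_n\to\cdots\to E_0$. For degree reasons $R\phi\w\omega$ takes values in $E'\otimes P$. If it vanishes for all $\phi\in\J_x$, we thus get a morphism of complexes
$$
F\to\F_x\to\Cu(E'\otimes P)_x.
$$
By \eqref{qi}, applied to $E'$, it lifts up to homotopy to a morphism $\alpha\colon F\to\Ok_x(E')\subset\Ok_x(E)$. By \eqref{cohom}, $\alpha\colon F\to\Ok_x(E)$ induces the identity on $\F_x$. Since $F$ is a resolution, there is also a morphism $\beta\colon\Ok_x(E)\to F$ that induces the identity. As $F$ is minimal, $\beta\alpha$ is an automorphism. Hence $F$ is a direct summand, and $F_k=0$ for $k>n$.
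\end{proof}

\begin{prop}\label{suff}
Assume that \eqref{plex} is a finite resolution, and let $Z$ be any analytic set as above such that
\begin{equation}\label{thin}
\codim(Z\cap S_k(\Ok))>k,\qquad k\ge0.
\end{equation}
Then $R\w\omega=R^{E\otimes P}$. In particular, $\ann(R\w\omega)=\J$.
\end{prop}

\begin{proof}
By \eqref{qi}, $E\otimes P$ is a $\Cu$-resolution of $\F$. Lemmas~\ref{mass} and~\ref{fiber} show that $\1_Z\omega=0$. So $R\phi\w\omega$ is harmonic by Lemma~\ref{Rharm}, and it represents $\phi$ by \eqref{cohom}. Now apply Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
In view of Proposition~\ref{nec} it remains to prove equality when $\F_x$ has finite projective dimension. Then the projective dimension is at most $n$ near $x$, so $\Ker f_{n+1}$ is a subbundle. The current $R\phi\w\omega$ only involves $\sigma_1,\ldots,\sigma_{n+1}$. We may therefore replace $E_{n+2}$ by this subbundle and the higher terms by $0$.

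At a point $y\in Z$ the projective dimension is positive, so $\depth\F_y<\depth\Ok_y$ by the Auslander-Buchsbaum formula. Hence $Z\cap S_k(\Ok)\subset S_{k+1}(\F)$. Thus \eqref{thin} holds, and Proposition~\ref{suff} applies.
\end{proof}

\begin{remark}\label{smooth}
Let $X$ be smooth, $P=K_X^{-1}$, and $\omega=1$, and let \eqref{plex} be a resolution. By \eqref{limit}, $\1_ZR\phi=\lim\dbar\chi_\epsilon\w u\phi$, which is the current in \cite{AW1}. The remaining part of $R\phi$ is the extension of $r\phi$. By Theorem~\ref{sharp} it vanishes if and only if $\phi$ is in $\J$ outside $Z$. We thus recover \cite[Theorem~1.1]{AW1}.
\end{remark}

\begin{ex}
Let $X$ be the cusp parametrized by $(z,w)=(t^3,t^2)$, and let $f_1=(z,w)$, with trivial metrics. Then $\sigma_1=(\bar t,1)^T/(t^2(1+|t|^2))$, and $\omega$ is a constant times $dt/t^2$. So the only nonzero entry of $R\w\omega$ is a constant times the direct image of $\dbar(1/t^4)\w dt$. Its annihilator is $(w)$, which is strictly smaller than $\J=(z,w)$.
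\end{ex}

Condition \eqref{thin} means that $Z$ contains no associated variety of $\Ok$. When it holds we say that the complex is \emph{generically exact}.

\begin{thm}\label{summand}
Let \eqref{plex} be finite and generically exact. There are metrics near $x$ such that $\ann(R\w\omega)_x=\J_x$ if and only if $\Ok_x(E)$ has a free resolution of $\F_x$ as a direct summand.
\end{thm}

\begin{proof}
The condition is necessary by Proposition~\ref{nec}. Conversely, let $E=F\oplus E'$ near $x$, where $F$ resolves $\F$. Counting minimal generators we see that $E'_1\to E'_0$ is surjective at $x$. Moving a trivial summand from $E'$ to $F$ we may thus assume that $E_0'=0$. If the sum is orthogonal, then $R\phi\w\omega$ is the current defined by $F$ and the set $Z$, and Proposition~\ref{suff} applies.
\end{proof}

\section{Coleff-Herrera products on singular varieties}\label{sing}

In this section $X$ is reduced and of pure dimension $n$. If $\zeta$ are coordinates in $\Omega$, then the currents $\mu_I=d\zeta_I\w[X]$, $|I|=n$, are closed sections of $\Cu^0$. The ordinary current $R\phi$ on $X$, which acts on restrictions of smooth test forms, vanishes if and only if all $R\phi\w\mu_I$ do. We let $\ann R$ be the sheaf of such $\phi$.

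\begin{thm}\label{ordinary}
If \eqref{plex} is a finite resolution, then $\J\subset\ann R$. Equality holds at $x$ if and only if no associated variety of $\F_x$ is contained in $X_{sing}$.
\end{thm}

We need the following lemma, which is essentially contained in \cite{L2}.

\begin{lma}\label{trace}
If $X$ is singular and Cohen-Macaulay at $y$, then the $\mu_I$ do not generate $\Hs^0(\Cu)_y$.
\end{lma}

\begin{proof}
Let $y=0$, and let $z=\pi(\zeta)$ be a generic linear projection onto $\C^n$, so that $|\zeta|\le C|z|$ on $X$ near $0$. Then $\Ok_y$ is free over $\C\{z\}$ of rank at least $2$, so it has a basis that contains an element $s$ with $s(0)=0$. By duality for finite mappings, see \cite{Ba}, each $\C\{z\}$-linear mapping from $\Ok_y$ to $\C\{z\}dz$ has the form $a\mapsto\pi_*(a\mu)$ with $\mu\in\Hs^0(\Cu)_y$. In particular, $\pi_*(s\mu)=dz$ for some $\mu$.

On the other hand, let $a\in\Ok_y$ and write $\pi_*(as\mu_I)=g\,dz$. The integral of $|g|^2$ over $\{|z|<\epsilon\}$ is at most a constant times the integral of $|s|^2$ over $X\cap\{|\zeta|<C\epsilon\}$. This is $O(\epsilon^{2n+2})$, since $[X]$ has finite Lelong number. Hence $g(0)=0$, and so $\mu$ is not in the module generated by the $\mu_I$.
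\end{proof}

\begin{proof}[Proof of Theorem~\ref{ordinary}]
By the Auslander-Buchsbaum formula, $Z_k(E)\subset S_k(\F)$, so Theorem~\ref{hodge} applies to $E$. Since $\1_Z\mu_I=0$, Lemma~\ref{Rharm} shows that $R\phi\w\mu_I$ is the harmonic representative of $\phi\otimes\mu_I$. Hence $\J\subset\ann R$, and $\ann R/\J$ is the kernel of
$$
\theta\colon\F\to\oplus_I\Hs^0(\Cu(E)),\qquad\phi\mapsto(\phi\otimes\mu_I)_I.
$$
This mapping is injective on $X_{reg}$. If $\theta_x$ has a nonzero kernel, then $\F_x$ thus has an associated variety in $X_{sing}$.

Conversely, assume that $\theta_x$ is injective, and let $\mathfrak p$ be an associated prime of $\F_x$, with variety $V$. Let $A$ and $D$ be the localizations of $\Ok_x$ and $\Cu_x$ at $\mathfrak p$, and let $\kappa$ be the residue field of $A$. Since $\F_{\mathfrak p}$ has depth $0$, its minimal free resolution $F$ has length $t=\depth A$. For any bounded complex $Y$ of $A$-modules we have, functorially in $Y$,
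$$
\Ext^0_A(\kappa,F\otimes Y)=\oplus_jF_j\otimes\Ext_A^j(\kappa,Y),
$$
as one sees by replacing $Y$ by an injective resolution. For $Y=A$ and $Y=D$, the complex $F\otimes Y$ has no cohomology in negative degrees, in the latter case by Theorem~\ref{hodge}. So the left hand side is then $\Hom(\kappa,H^0(F\otimes Y))$. Since $\theta_x$ is injective and $F_t\neq0$, the $\mu_I$ therefore induce an injection
\begin{equation}\label{socle}
\Ext^t_A(\kappa,A)\to\oplus_I\Ext_A^t(\kappa,D).
\end{equation}

The left hand side is nonzero. As $D$ is a dualizing complex, $\Ext^j_A(\kappa,D)$ is $\kappa$ for $j=\dim A$ and zero otherwise. Hence $t=\dim A$, so $A$ is Cohen-Macaulay with canonical module $H^0(D)$. The functional that $\mu_I$ induces in \eqref{socle} depends linearly on the class of $\mu_I$ in $H^0(D)\otimes\kappa$. This space has the same dimension as $\Ext^t_A(\kappa,A)$, \cite[Proposition~3.3.11]{BH}. So the $\mu_I$ span it, and hence they generate $H^0(D)$.

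By coherence, $X$ is Cohen-Macaulay and the $\mu_I$ generate $\Hs^0(\Cu)$ at generic points of $V$. By Lemma~\ref{trace} these points are regular.
\end{proof}

Put $X^0=X_{sing}$ and $X^k=S_k(\Ok)$ for $k\ge1$. L\"ark\"ang proved that the condition in the next result is sufficient, and raised the conjecture that it is necessary, \cite[Section~1]{L2}. Notice that $h$ is not assumed to be a regular sequence.

\begin{cor}\label{conj}
Let $h=(h_1,\ldots,h_p)$ be germs in $\Ok_x$ whose zero set $Z$ contains $x$ and has codimension $p$. Then $\ann\mu^h=(h)$ if and only if, as germs at $x$,
$$
\codim(X^k\cap Z)\ge k+p+1,\qquad k\ge0.
$$
\end{cor}

\begin{proof}
We prove the necessity. Let $J_j=(h_1,\ldots,h_j)$, and let $I_j$ be the annihilator of the Coleff-Herrera product $\nu_j$ of $h_1,\ldots,h_j$, with $\nu_0=1$. Then $J_j\subset I_j$ by \cite[Theorem~1.7.7]{CH}, and $I_{j-1}\subset I_j$ since $\nu_j=\pm\dbar((1/h_j)\nu_{j-1})$. By the dimension principle, $h_j\phi\in I_{j-1}$ implies that $\phi\in I_{j-1}$. If $I_j=J_j$, it follows that $I_{j-1}=J_{j-1}+h_jI_{j-1}$, and so $I_{j-1}=J_{j-1}$ by Nakayama's lemma. Since $I_p=J_p$, we have equality for all $j$, and hence $h$ is a regular sequence.

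The Koszul complex of $h$ is thus a resolution of $\F=\Ok/(h)$ near $x$. Its current is $\mu^h$, also when $X$ is singular, \cite[Section~6]{L1}. Moreover, $\depth\F=\depth\Ok-p$ on $Z$, so $X^k\cap Z\subset S_{k+p}(\F)$. A component of $X^k\cap Z$ of codimension at most $k+p$ would therefore be an associated variety of $\F$ contained in $X_{sing}$. This is excluded by Theorem~\ref{ordinary}.
\end{proof}

\section{Bochner-Martinelli currents}\label{bm}

Let $h=(h_1,\ldots,h_m)$ be germs at $0\in\C^n$ that generate a nonzero proper ideal $J$, with zero set $Z$ of codimension $p$. For a form $a$ that is tame along $Z$, put $\Res a=\lim\dbar\chi_\epsilon\w a$. The Bochner-Martinelli current $R^h$ of \cite{PTY} has, up to constants, the entries
$$
R_I=\Res\frac{\Theta_I}{|h|^{2k}},\qquad\Theta_I=\sum_{\ell=1}^k(-1)^{\ell-1}\bar h_{i_\ell}\bigwedge_{q\ne\ell}d\bar h_{i_q},
$$
where $I=(i_1,\ldots,i_k)$. It is the current of the Koszul complex of $h$ with the trivial metric, acting on $E_0$, see \cite{A1}.

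\begin{thm}\label{bmthm}
We have $\ann R^h=J$ if and only if the classes of $h_1,\ldots,h_m$ in $J/\sqrt J\,J$ span a complex vector space of dimension $p$. In particular, if $h$ is a minimal set of generators, then $\ann R^h=J$ if and only if $m=p$.
\end{thm}

When $Z=\{0\}$ the condition says that $J$ can be generated by $n$ elements, and the result is part of \cite[Theorem~A]{JW}.

\begin{proof}
Assume first that the dimension is $p$. A constant unitary transformation of $h$ does not affect $\ann R^h$, so we may assume that $h_\alpha\in\sqrt J\,J$ for $\alpha>p$. By Nakayama's lemma $h'=(h_1,\ldots,h_p)$ generates $J$, and
\begin{equation}\label{b}
h_\alpha=\sum_{i\le p}b_{\alpha i}h_i,\qquad\alpha>p,
\end{equation}
where the $b_{\alpha i}$ vanish on $Z$. The functions $\gamma_j=\bar h_j/|h|^2$ and $\gamma_i'=\bar h_i/|h'|^2$ are tame, and for $i\le p<\alpha$,
$$
\gamma_\alpha=\sum_{j\le p}\bar b_{\alpha j}\gamma_j,\qquad\gamma_i=\gamma_i'\Big(1-\sum_{j>p}h_j\gamma_j\Big).
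$$
The form $\Theta_I/|h|^{2k}$ is obtained from $\Theta_I$ by replacing $\bar h_j$ and $d\bar h_j$ by $\gamma_j$ and $\dbar\gamma_j$. By (a), a tame form times $\bar b_{\alpha i}$ or $d\bar b_{\alpha i}$ has no residue. Hence $R^h$ and $R^{h'}$ have the same nonzero entries, and $\ann R^{h'}=J$.

\smallskip
Now assume that $\ann R^h=J$. Order the $h_j$ so that $h'=(h_1,\ldots,h_s)$ is a minimal set of generators, and let $F$ be the minimal free resolution of $\Ok_0/J$. The Koszul complex of $h$ maps to the Koszul complex $K'$ of $h'$, by the identity in degree $0$. By Proposition~\ref{nec} there are thus morphisms $F\to K'\to F$ whose composition is an automorphism. So $K'\to F$ is surjective, and comparing ranks we see that it is bijective in degrees $0$ and $1$. It follows that $H_1(K')=H_1(F)=0$. Hence $h'$ is a regular sequence and $s=p$.

We thus have \eqref{b} with some holomorphic $b_{\alpha i}$, and it remains to show that they are constant on $Z$. Let $\Theta=\Theta_{(1,\ldots,p)}$. For a smooth positive Hermitian $p\times p$ matrix $G$, put $Q=\sum G_{ij}\bar h_ih_j$. We claim that
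\begin{equation}\label{G}
\Res\frac{\Theta}{Q^p}=\frac{c}{\det G}\,\mu^{h'},
\end{equation}
where $c\neq0$ is a constant. Indeed, give $K'$ the metric in which $h'$ has squared norm $Q$, and let $\eta=\sum G_{ij}(\bar h_i/Q)e_j$, where $e_j$ is the standard frame. The current of $K'$ is the residue of $\eta\w(\dbar\eta)^{p-1}$, and it equals $\mu^{h'}$ for every metric, \cite[Example~1]{AW1}. This form is a constant times $(\det G)\Theta/Q^p$, plus smooth forms times tame forms of degree $<p-1$. The latter have no residue by the dimension principle, and \eqref{G} follows.

Replace $G$ by $G+tA$ in \eqref{G}, where $A$ is a constant Hermitian matrix, and differentiate at $t=0$. This is legitimate: after a principalization of $J$, with local generator $h^0$, the form $\Theta/Q^p$ is $(h^0)^{-p}$ times a form that is smooth in all variables, including $t$. Since $A$ is arbitrary, we get
\begin{equation}\label{dG}
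h_j\Res\frac{\bar h_i\Theta}{Q^{p+1}}=\frac{c\,(G^{-1})_{ji}}{p\det G}\,\mu^{h'},\qquad i,j\le p.
\end{equation}

Now choose $G=I+b^*b$, so that $Q=|h|^2$. Inserting \eqref{b} in the definition of $\Theta_I$ for the index $I=(1,\ldots,p,\alpha)$, we see that the terms without $d\bar b$ cancel, so that $\Theta_I=\Theta\w\sum_i\bar h_i\,d\bar b_{\alpha i}$. Since $h_jR_I=0$, \eqref{dG} gives
$$
\sum_i(G^{-1})_{ji}\,d\bar b_{\alpha i}\w\mu^{h'}=0,\qquad j\le p,
$$
and hence $d\bar b_{\alpha i}\w\mu^{h'}=0$. By \cite[Section~3.6]{CH}, $\mu^{h'}\w dh_1\w\ldots\w dh_p$ is a constant times the integration current on $Z$, counted with multiplicities. Thus $db_{\alpha i}$ vanishes on $Z_{reg}$, and $b_{\alpha i}$ is constant on the germ $Z$.
\end{proof}

Question~D in \cite{JW} asks whether $\ann R^h$ depends only on $J$ when $Z=\{0\}$. Our last example shows that it does not.

\begin{ex}
For real $a$, let $h=(z_1^3,\ z_1^2z_2+az_1^3,\ z_2^3)$ in $\C^2$. The ideal $J$ is independent of $a$. Let $\phi=z_1^3z_2$. Only the entries $R_I$ with $|I|=2$ can be nonzero, and for them the form $\phi\,\Theta_I\w dz/|h|^4$ is invariant under complex dilations. In the coordinates $z=(s,st)$ one finds that $\phi R_I\w dz$ is a nonzero constant times
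$$
\delta_0\int_{\C}\frac{t\,\overline{W_I(t)}}{(1+|t+a|^2+|t|^6)^2}\,dA(t),
$$
where $W_I$ are the Wronskians of the pairs from $1,\ t+a,\ t^3$. For $a=0$ they are $1$, $3t^2$, and $2t^3$, so all three integrals vanish by rotational symmetry, and $\phi\in\ann R^h$. However, $W_{(1,2)}=1$ for all $a$, and the derivative of the corresponding integral at $a=0$ is
$$
-2\int_\C\frac{|t|^2}{(1+|t|^2+|t|^6)^3}\,dA(t)\ne0.
$$
Hence $\phi\notin\ann R^h$ for small $a\ne0$.
\end{ex}

\end{document}
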